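\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\T{{\mathcal T}}
\newcommand\OO{{\mathcal O}}
\newcommand\Sub{{\mathcal S}}

\title{Unfolding Polycube Trees by Halving Horizontal Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Damian and Flatland proved that a $4\times4$ refinement suffices to unfold
any polycube tree. We give a short proof, by an induction with two cases,
that also lowers the refinement to $2\times2$: each horizontal face is cut
in half, and each vertical face stays whole.
\end{abstract}

\section{Introduction}
\label{sec:intro}

To \emph{unfold} a polyhedron is to cut its surface open and lay it in the
plane, in one piece and without overlap. The resulting polygon is a
\emph{net}. Some non-convex polyhedra have no net if the cuts must follow
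their edges, and this happens even for \emph{orthogonal} polyhedra, whose
faces are all perpendicular to coordinate axes~\cite{BDD98}. One therefore
divides the surface of an orthogonal polyhedron into a grid of rectangles,
splits each rectangle into $a\times b$ smaller ones, and permits cuts along
all the resulting lines. This is an \emph{$a\times b$ refinement}, and the
aim is to keep $a$ and $b$ small.

For orthogonal polyhedra of genus zero, the refinement known to suffice has
dropped from exponential~\cite{DFO07} to quadratic~\cite{DDF14} to
linear~\cite{CY15}. Constant bounds are available for particular families.
Orthostacks need only a $1\times2$ refinement~\cite{BDD98}, while
orthotubes~\cite{BDD98,DK22} and polycubes with orthogonally convex
layers~\cite{DM24} need none.

This paper concerns polycube trees. Take a finite set $\OO$ of cubes of the
unit lattice, called \emph{boxes}, and join two boxes in the \emph{dual
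graph} $\T$ whenever they share a face. We call $\OO$ a \emph{polycube tree}
if $\T$ is a tree and the surface of $\OO$ is a $2$-manifold. The rectangles
to be refined are the unit squares on this surface. Well-separated polycube
trees, in which no two bending or branching boxes are adjacent, unfold
without refinement~\cite{DFMO05}. Damian and Flatland~\cite{DF18} unfolded
all polycube trees with a $4\times4$ refinement, and we know of no later
proof or improvement. Their recursion enters and leaves each subtree once.
It treats separately the possible positions of the children of a box of each
degree, often with subcases that depend on boxes farther away.

We prove their theorem with a $2\times2$ refinement. We build a walk on the
surface that goes straight across each vertical face once and turns on each
horizontal face twice. Its turns alternate between left and right, so it
rolls out into a staircase. Each horizontal face occurs twice in the
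staircase, and keeping one half of it at each occurrence gives the net. The
walk is built by attaching one box at a time, and we need only ask whether
the new box is attached to a vertical face or to a horizontal one.

Several ingredients come from earlier work. Staircase layouts are a standard
way to prevent overlap~\cite{DFO07,DF18}. The seven-step route around a box
in Section~\ref{sec:box} is the one used in Cases~2.1 and~4.1
of~\cite{DF18}. Demaine and Karntikoon~\cite{DK22} unfold orthotubes by
controlling the left and right turns of a walk through the faces, and they
suggest that a walk going out and back might extend to trees. What we add is
the invariant for horizontal faces. When a box is attached to a face on
which the walk turns, we carry \emph{both} passes of the walk over the new
box, and this removes the case analysis. The proof relies on no result from
these papers.

\section{Terminology}
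\label{sec:terms}

The $x$-axis points right, the $y$-axis up, and the $z$-axis toward the
viewer. As in~\cite{DF18}, the right, left, top, bottom, front and back
faces of a box $b$ are $R_b$, $L_b$, $T_b$, $B_b$, $F_b$ and $K_b$; their
outward normals are $+x$, $-x$, $+y$, $-y$, $+z$ and $-z$. Top and bottom
faces are \emph{horizontal}, and the others are \emph{vertical}. Faces are
always unit squares, and edges are their sides.

A \emph{subtree} $\Sub$ is a nonempty set of boxes that is connected in
$\T$. A face is \emph{open} in $\Sub$ if it belongs to exactly one box of
$\Sub$. Its \emph{outer side} is the side facing away from that box.

A \emph{walk} on $\Sub$ is a sequence
\[
e_0,\ f_1,\ e_1,\ f_2,\ \dots,\ f_m,\ e_m
\]
in which each $f_i$ is an open face, consecutive faces are distinct, and
$e_{i-1}$ and $e_i$ are distinct edges of $f_i$. \emph{Step} $i$ crosses
$f_i$ from its \emph{entry edge} $e_{i-1}$ to its \emph{exit edge} $e_i$.
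The step is \emph{straight} if these edges are opposite. Otherwise it is a
\emph{left} or \emph{right turn}, as seen from the outer side of $f_i$. In
coordinates, a step that enters a face with outward normal $n$ in direction
$u$ turns left if it leaves in direction $n\times u$, and right if it leaves
in direction $-n\times u$.

\section{Unfolding Invariants}
\label{sec:invariants}

We maintain a walk with three properties.
\begin{itemize}
\item[(I1)] Each vertical open face is crossed exactly once, by a straight
step between its two horizontal edges.
\item[(I2)] Each horizontal open face is crossed exactly twice. The two
entry edges are opposite each other, and the two exit edges are the other
two edges of the face. In particular, both steps are turns.
\item[(I3)] The turns of the walk are alternately left and right, straight
steps being ignored.
\end{itemize}
A rotation of space that maps horizontal planes to horizontal planes
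preserves all three.

\section{Main Result}
\label{sec:main}

We first state that such a walk exists, leaving the three constructions
behind this to Section~\ref{sec:alg}. We then turn the walk into a net.

\begin{theorem}
\label{thm:walk}
Every subtree $\Sub$ of a polycube tree has a walk satisfying
\emph{(I1)--(I3)}.
\end{theorem}
\begin{proof}
We use induction on the number of boxes. Lemma~\ref{lem:box} handles a
single box. If $\Sub$ has more boxes, let $b$ be a leaf of $\Sub$, and let
$f$ be the face that $b$ shares with its neighbor. The subtree
$\Sub\setminus\{b\}$ has a walk satisfying (I1)--(I3). Apply
Lemma~\ref{lem:vertical} if $f$ is vertical, and Lemma~\ref{lem:horizontal}
if $f$ is horizontal.
\end{proof}

\begin{theorem}[Main result]
\label{thm:main}
Every polycube tree $\OO$ unfolds to a simple polygon, with cuts only along
box edges and along one midline of each horizontal open face. Hence a
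$2\times2$ refinement suffices, and so does a $4\times4$ refinement.
\end{theorem}
\begin{proof}
Let $e_0,f_1,\dots,f_m,e_m$ be the walk given by Theorem~\ref{thm:walk} for
$\Sub=\OO$. The surface is a $2$-manifold, so for $1\le i<m$ the faces $f_i$
and $f_{i+1}$ are the two faces that meet along $e_i$.

\medskip\noindent
\emph{The staircase.}
Lay copies $Q_1,\dots,Q_m$ of $f_1,\dots,f_m$ in the plane, outer sides up,
with $Q_{i+1}$ attached to $Q_i$ across $e_i$. Each turn of the walk becomes
a turn in the same sense in the plane. Start by heading north if the first
turn is a right turn, and east otherwise. By (I3), the heading then switches
back and forth between north and east. Thus
\begin{equation}
\label{eq:stair}
Q_{i+1}=Q_i+(1,0)\quad\text{or}\quad Q_{i+1}=Q_i+(0,1)
\qquad (1\le i<m).
\end{equation}

\noindent
\emph{The cuts.}
If $f_i$ is vertical, let the \emph{piece} $p_i$ be all of $f_i$. If $f_i$
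is horizontal, let $p_i$ be the $1\times\frac12$ rectangle in $f_i$ that has
the entry edge $e_{i-1}$ as a side. By (I2), the two pieces taken from a
horizontal face are its two halves. Together with (I1), this shows that
$p_1,\dots,p_m$ tile the surface.

Each piece contains its whole entry edge and at least half of its exit edge.
So for $i<m$, the set $h_i=p_i\cap e_i$ is a segment of length $1$ or
$\frac12$ that lies in both $p_i$ and $p_{i+1}$. Cut the surface along the
boundaries of all pieces, except along $h_1,\dots,h_{m-1}$. These cuts are
of the stated kind. They leave a single chain of rectangles hinged along the
$h_i$, and this chain lies flat with $p_i$ in its place inside $Q_i$.

\medskip\noindent
\emph{No overlap.}
By~\eqref{eq:stair}, the squares $Q_i$ have disjoint interiors, so the
pieces do too. To see that the net does not even touch itself, compare the
closed square $Q_{i+1}$ with the earlier ones, again
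using~\eqref{eq:stair}. It is disjoint from $Q_j$ for $j\le i-2$, and it
meets $Q_i$ in $e_i$. It meets $Q_{i-1}$ only if step $i$ is a turn, and
then only in the common endpoint of $e_{i-1}$ and $e_i$, which lies in
$h_i$. Hence, in the plane,
\[
p_{i+1}\cap(p_1\cup\dots\cup p_i)=h_i .
\]
Each rectangle meets the union of its predecessors in exactly one boundary
segment, so by induction the net is a simple polygon.
\end{proof}

\section{Unfolding Algorithm}
\label{sec:alg}

It remains to construct the walk on one box and to extend it over a leaf.

Let $b$ be a leaf of a subtree $\Sub$, and let $f$ be the face it shares
with its neighbor. No other face of $b$ belongs to a box of
$\Sub\setminus\{b\}$. Attaching $b$ therefore closes $f$, opens five
\emph{new} faces, and leaves all other open faces as they were. We replace
each step across $f$ by a walk on the new faces that has the same entry edge
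at its start and the same exit edge at its end. The result is a walk on
$\Sub$. The steps on all other faces are unchanged, so (I1) and (I2) need
checking only on the new faces. Figure~\ref{fig:rules} shows the two
replacements.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,>=stealth,every node/.style={font=\scriptsize}]
% (a)
\begin{scope}[shift={(0,1)}]
\draw (0,0) rectangle (1,1);
\draw[->,thick,red] (0.5,0)--(0.5,1);
\node at (0.22,0.5) {$f$};
\end{scope}
\node at (1.55,1.5) {$\Rightarrow$};
\begin{scope}[shift={(2.1,0)}]
\foreach \a/\b in {0/0,2/0,2/2,4/2}
  \draw[fill=black!12] (\a,\b) rectangle ++(1,1);
\foreach \a/\b in {1/0,2/1,3/2}
  \draw (\a,\b) rectangle ++(1,1);
\draw[->,thick,red,rounded corners]
  (0.5,0)--(0.5,0.5)--(2.5,0.5)--(2.5,2.5)--(4.5,2.5)--(4.5,3);
\node at (0.25,0.75) {$T$}; \node at (1.5,0.76) {$R$};
\node at (2.75,0.25) {$B$}; \node at (2.24,1.5) {$K$};
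\node at (2.25,2.75) {$T$}; \node at (3.5,2.76) {$L$};
\node at (4.75,2.25) {$B$};
\end{scope}
\node[font=\small] at (3.5,-0.6) {(a)};
% (b)
\begin{scope}[shift={(8.8,1)}]
\draw[fill=black!12] (0,0) rectangle (1,1);
\draw[->,thick,red] (0.5,0) to[out=90,in=180] (1,0.5);
\draw[->,thick,blue] (0.5,1) to[out=270,in=0] (0,0.5);
\node at (0.8,0.78) {$f$};
\end{scope}
\node at (10.35,1.5) {$\Rightarrow$};
\begin{scope}[shift={(11.9,1)}]
\draw[fill=black!12] (0,0) rectangle (1,1);
\foreach \a/\b in {1/0,-1/0,0/1,0/-1}
  \draw (\a,\b) rectangle ++(1,1);
\draw[->,thick,red] (0.5,-1)--(0.5,0) to[out=90,in=180] (1,0.5)--(2,0.5);
\draw[->,thick,blue] (0.5,2)--(0.5,1) to[out=270,in=0] (0,0.5)--(-1,0.5);
\node at (0.8,0.78) {$g$};
\end{scope}
\node[font=\small] at (11.3,-0.6) {(b)};
\end{tikzpicture}
\caption{Attaching a box to (a) a vertical face and (b) a horizontal face.
Faces are drawn flattened and seen from outside; horizontal ones are
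shaded.}
\label{fig:rules}
\end{figure}

\subsection{Unfolding a Single Box}
\label{sec:box}

The \emph{detour} around a box is the walk that starts at the top edge of
$F$, crosses $T,R,B,K,T,L,B$ in this order, and ends at the bottom edge of
$F$. Its steps are as follows.
\[
\begin{array}{l|ccccccc}
\text{face}            & T & R & B & K & T & L & B\\ \hline
\text{outward normal}  & +y & +x & -y & -z & +y & -x & -y\\
\text{entry direction} & -z & -y & -x & +y & +z & -y & +x\\
\text{exit direction}  & +x & -y & -z & +y & -x & -y & +z\\
\text{turn}            & \text{right} & \text{none} & \text{left} &
\text{none} & \text{right} & \text{none} & \text{left}
\end{array}
\]
The faces $R$, $K$ and $L$ are each crossed once, vertically. The face $T$
is entered through its front and back edges and exited through its right and
left edges. The face $B$ is entered through its right and left edges and
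exited through its back and front edges. So (I1) and (I2) hold on these five
faces.

Exchanging $R$ and $L$ gives the \emph{mirror detour}. It has the same first
and last edges and also satisfies (I1) and (I2) on these five faces, but its
turns are left, right, left, right.

\begin{lemma}
\label{lem:box}
A single box has a walk satisfying \emph{(I1)--(I3)}.
\end{lemma}
\begin{proof}
Cross $F$ from its bottom edge to its top edge, then follow the detour.
\end{proof}

\subsection{Attaching a Box to a Vertical Face}

\begin{lemma}
\label{lem:vertical}
Let $b$ be a leaf of $\Sub$, attached along a vertical face $f$. If
$\Sub\setminus\{b\}$ has a walk satisfying \emph{(I1)--(I3)}, then so does
$\Sub$.
\end{lemma}
\begin{proof}
By (I1), exactly one step crosses $f$, and it goes straight up or straight
down. Rotate about the $y$-axis so that $f=F_b$. If the step goes up, also
rotate by $180^\circ$ about the $z$-axis. The step now runs from the top
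edge of $F_b$ to the bottom edge, so we may replace it by either detour
around $b$. Both choices give (I1) and (I2).

The replacement inserts four alternating turns into the sequence of turns,
and we may choose the sense of the first. If some turn precedes the detour,
make the first new turn differ from the nearest such turn $t$. The fourth
new turn then agrees with $t$, so it differs from the next old turn, if
there is one. If no turn precedes the detour, make the fourth new turn
differ from the first old turn. In both situations (I3) holds.
\end{proof}

\subsection{Attaching a Box to a Horizontal Face}

\begin{lemma}
\label{lem:horizontal}
Let $b$ be a leaf of $\Sub$, attached along a horizontal face $f$. If
$\Sub\setminus\{b\}$ has a walk satisfying \emph{(I1)--(I3)}, then so does
$\Sub$.
\end{lemma}
\begin{proof}
Let $g$ be the face of $b$ opposite $f$. It is a translate of $f$, and its
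outward normal in $\Sub$ equals that of $f$ in $\Sub\setminus\{b\}$. For an
edge $e$ of $f$, let $e'$ be the corresponding edge of $g$, and let $s_e$ be
the vertical face of $b$ between $e$ and $e'$. Replace each of the two steps
across $f$ according to the rule
\[
d,\ f,\ e\qquad\longmapsto\qquad d,\ s_d,\ d',\ g,\ e',\ s_e,\ e .
\]
By (I2), the two old steps together use each edge of $f$ exactly once. So
each vertical face of $b$ is crossed exactly once, between its horizontal
edges, which gives (I1). The two steps across $g$ are translates of the two
old steps across $f$. This gives (I2), and it also shows that the sequence
of turns has not changed, which gives (I3).
\end{proof}

This completes the proofs of Theorems~\ref{thm:walk} and~\ref{thm:main}.

\section{Complete Unfolding Example}
\label{sec:example}

Take three boxes $a,b,c$, with $b$ behind $a$ and $c$ on top of $b$. We list
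a walk by its faces and mark left and right turns by $\ell$ and $r$.
Lemma~\ref{lem:box} gives the following walk on $a$:
\[
F_a\;T_a^r\;R_a\;B_a^\ell\;K_a\;T_a^r\;L_a\;B_a^\ell .
\]
The box $b$ is attached to $K_a$, which is crossed upward after a left turn.
Lemma~\ref{lem:vertical} replaces this step by an upside-down detour that
begins with a right turn:
\[
F_a\;T_a^r\;R_a\;B_a^\ell\;
\underline{B_b^r\;L_b\;T_b^\ell\;K_b\;B_b^r\;R_b\;T_b^\ell}\;
T_a^r\;L_a\;B_a^\ell .
\]
The box $c$ is attached to $T_b$, and Lemma~\ref{lem:horizontal} lifts both
steps across that face:
\[
F_a\;T_a^r\;R_a\;B_a^\ell\;B_b^r\;L_b\;
\underline{L_c\;T_c^\ell\;K_c}\;K_b\;B_b^r\;R_b\;
\underline{R_c\;T_c^\ell\;F_c}\;T_a^r\;L_a\;B_a^\ell .
\]
The resulting net, shown in Figure~\ref{fig:example}, consists of ten whole
faces and eight half faces.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\scriptsize}]
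\foreach \a/\b/\t in {0/0/F_a,1/1/R_a,3/2/L_b,4/2/L_c,5/3/K_c,5/4/K_b,%
6/5/R_b,7/5/R_c,8/6/F_c,9/7/L_a}
 {\draw (\a,\b) rectangle ++(1,1); \node at (\a+0.5,\b+0.5) {$\t$};}
\foreach \a/\b/\t in {0/1/T_a,2/2/B_b,5/5/B_b,8/7/T_a}
 {\draw[dotted] (\a,\b) rectangle ++(1,1);
  \draw[fill=black!12] (\a,\b) rectangle ++(1,0.5);
  \node at (\a+0.5,\b+0.25) {$\t$};}
\foreach \a/\b/\t in {2/1/B_a,5/2/T_c,8/5/T_c,10/7/B_a}
 {\draw[dotted] (\a,\b) rectangle ++(1,1);
  \draw[fill=black!12] (\a,\b) rectangle ++(0.5,1);
  \node at (\a+0.25,\b+0.5) {$\t$};}
\end{tikzpicture}
\caption{The net of the three-box example. The shaded pieces are halves of
horizontal faces. Dotted lines complete the squares $Q_i$ and are not part
of the net.}
\label{fig:example}
\end{figure}

\section{Conclusion}

Two local replacement rules are enough to unfold all polycube trees with a
$2\times2$ refinement. Any of the three axes can serve as the vertical one,
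so we can arrange that at most a third of the open faces are halved. Our
method needs these cuts because the walk visits each horizontal face twice.
It does not settle the question, posed in~\cite{DF18}, of whether box edges
alone always suffice.

\end{document}
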